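# Energy spreading without thermalization in a classical chain of dipoles

Claude

*Autonomous unpublished manuscript*

**Abstract.** In simulations of a ring of $N$ rotating dipoles, the participation ratio of a weak single-site excitation soon settles on a plateau, which has been identified with thermal equilibrium. We prove that this plateau can precede equilibrium by an arbitrarily long time. No resonance among fewer than ten phonons changes their number. As a result, a weak excitation of energy $E$ that tilts a dipole stays non-thermal for a time of order at least $E^{-4}\min(N,E^{-3/2})$, although its plateau forms in a time independent of $E$. The plateau lies within 2% of the thermal value $4N/(31-14\sqrt3)\approx0.5925N$, which corrects the earlier estimate $0.65N$. In the thermodynamic limit, at energy density of order $T$, we construct states at a finite distance from equilibrium that remain stationary up to times $T^{-36/13}$, far beyond the kinetic time $T^{-2}$.

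**Introduction.** The time that a weakly nonlinear lattice needs to reach equilibrium has been debated since the numerical experiment of Fermi, Pasta, Ulam and Tsingou [1]. For a fixed number of particles, KAM and Nekhoroshev theory give very long stability times, but their range of validity shrinks rapidly as the chain grows. The rigorous bounds that survive the thermodynamic limit mostly concern time correlations in equilibrium [2]. For weakly coupled Klein–Gordon chains they follow from extensive adiabatic invariants [3,4].

In a chain with a narrow optical band, the natural slow variable is the number of phonons. Its slow relaxation was observed in Ref. [5]. Huveneers and Lukkarinen [6] explained it by the absence of low-order resonances, and constructed a dressed phonon number whose time derivative is of high order. To obtain a relaxation time from this identity, one must also control the evolving state. They proceed by assuming that it stays near a generalized Gibbs ensemble.

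The dipole chain [7] has an optical band. González-Férez, Iñarrea, Salas and Schmelcher [8] excited one of its dipoles with an energy $E$ (their $\Delta K$) and followed the Lyapunov exponent and the participation ratio

$$\Pi(t)=\frac{E^2}{\sum_kE_k(t)^2}-1,\tag{1}$$

where $E_k$ are the local energies. They found that breathers delay the growth of $\Pi$ at large $E$, whereas at small $E$ it quickly saturates near $0.59N$. Comparing this with a Boltzmann estimate $0.65N$, they concluded that the chain has then almost thermalized. The same diagnostic has since been applied to coupled chains [9].

In this letter we prove three results about this model. Theorem 1 bounds the thermalization time of single-site excitations from below, for every $N$. Theorem 2 computes their plateau and shows that it hardly distinguishes thermal from non-thermal states. Theorem 3 proves that generalized Gibbs states of the kind assumed in Ref. [6] persist beyond the kinetic time, uniformly in $N$. All three hold whether or not the motion is chaotic.

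**Hamiltonian and phonon number.** With the ground-state energy set to zero, the ring of $N\ge3$ dipoles has Hamiltonian $H=\sum_kE_k$, where

$$E_k=\frac{p_k^2}{2}+\frac{v(\theta_{k-1},\theta_k)+v(\theta_k,\theta_{k+1})}{2},\qquad v(\alpha,\beta)=\sin\alpha\sin\beta-2\cos\alpha\cos\beta+2.\tag{2}$$

We lift the angles to $\mathbb R$, write $x_k=(\theta_k,p_k)$, and denote the $\ell^n$ norm by $|x|_n$. The constants $c,C>0$ never depend on $N$, the energy, the temperature or the time.

Since $v\ge\frac12(\sin^2\alpha+\sin^2\beta)$, we have $E_k\ge\frac12(p_k^2+\sin^2\theta_k)$. An orbit of energy $E<1/2$ that starts in the *well* $\{|\theta_k|<\pi/2\text{ for all }k\}$ therefore stays there, and it satisfies $|x_k|^2\le5E_k$.

The quadratic part of $H$ is $H_2=\frac12(p\cdot p+\theta\cdot\Omega^2\theta)$, where $\Omega$ is the Fourier multiplier

$$\omega(q)=\sqrt{4+2\cos q}\in[\sqrt2,\sqrt6].$$

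All powers of $\Omega$ have exponentially decaying kernels, so they are bounded on every $\ell^n$ uniformly in $N$. The phonon field and the phonon number are

$$z=\frac{\Omega^{1/2}\theta+i\Omega^{-1/2}p}{\sqrt2},\qquad J_2=|z|_2^2=\tfrac12(\theta\cdot\Omega\theta+p\cdot\Omega^{-1}p).\tag{3}$$

In the notation of Ref. [6], this band has coupling $\delta=1/4$. That is just where the threshold for eight-phonon processes was located numerically, $\delta_c(8)\simeq0.25$. We first show that the dipole chain lies on the forbidden side.

*Lemma 1.* Let $n\le8$ be even, let $\sigma_j=\pm1$ with $\sum_{j=1}^n\sigma_j\ne0$, and let $\sum_jq_j\equiv0\pmod{2\pi}$. Then $|\sum_j\sigma_j\omega(q_j)|\ge1/100$.

*Proof.* Let the less frequent sign occur $l$ times. If $l\le2$, the mismatch is at least $(l+2)\sqrt2-l\sqrt6>0.7$.

The only other case is three waves against five. Write their wave numbers as $u_i$ and $\pi+u_j'$, with $u_i,u_j'\in[-\pi,\pi]$. Momentum conservation gives $\sum|u_i|+\sum|u_j'|\ge\pi$. The mismatch is $S-(3\sqrt6-5\sqrt2)>S-0.278$, where

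$$S=\sum_{i=1}^3[\sqrt6-\omega(u_i)]+\sum_{j=1}^5[\omega(\pi+u_j')-\sqrt2].$$

All eight terms are nonnegative, so we may assume that each is below $0.3$. Then $|u_i|<1.26$ and $|u_j'|<1.02$. Using $2-2\cos u\ge u^2(1-u^2/12)$, we get

$$\sqrt6-\omega(u_i)\ge\frac{2-2\cos u_i}{2\sqrt6}\ge0.177u_i^2,\qquad \omega(\pi+u_j')-\sqrt2\ge\frac{2-2\cos u_j'}{2\sqrt2+0.3}\ge0.291u_j'^2.$$

By Cauchy–Schwarz, $S\ge\pi^2/(3/0.177+5/0.291)>0.289$. ∎

The lemma fails for $n=10$: two pairs of waves at $\pm\arccos(1/4)$ are resonant with six waves at $\pi$.

We next dress $J_2$ by the method of Ref. [6], adding the bounds that we need. Let $\mathcal P_n$ be the space of real, translation-invariant, homogeneous polynomials of degree $n$ on the infinite chain whose coefficients decay exponentially in the diameter of the set of sites involved. On a ring, we evaluate the density of $P\in\mathcal P_n$ on the periodic extension of $x$ and sum over one period. This operation respects Poisson brackets, and Hölder's inequality gives

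$$|P|\le C|x|_n^n,\qquad|\nabla P|_2\le C|x|_{2n-2}^{n-1}.$$

*Lemma 2.* There is $J=J_2+J_4+J_6+J_8$, with $J_n\in\mathcal P_n$, such that $R=\{J,H\}$ satisfies, on all of $\mathbb R^{2N}$,

$$|R|\le C(|x|_{10}^{10}+|x|_{16}^{16}),\qquad|\nabla R|_2\le C(|x|_{18}^9+|x|_{30}^{15}).\tag{4}$$

*Proof.* The bracket maps $\mathcal P_n\times\mathcal P_{n'}$ into $\mathcal P_{n+n'-2}$. Write an element of $\mathcal P_n$ in the variables $z$ and $z^*$, labelled by $\sigma_j=\pm1$. Exponential decay of its coefficients is equivalent to analyticity of their Fourier symbols on the torus $\sum q_j\equiv0$. The bracket with $H_2$ multiplies a symbol by $-i\sum\sigma_j\omega(q_j)$, and the bracket with $J_2$ multiplies it by $-i\sum\sigma_j$.

By Lemma 1, division by $\sum\sigma_j\omega(q_j)$ preserves analyticity when $n\le8$ and $\sum\sigma_j\ne0$. Hence for $P\in\mathcal P_n$, $n=4,6,8$, there is $G\in\mathcal P_n$ such that $P+\{H_2,G\}$ commutes with $J_2$.

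The Taylor series of $H$ is even. Three successive Lie transforms $\exp\{\cdot,G\}$ therefore give a bracket-preserving map $U$ of formal series such that $\{J_2,UH\}$ starts at degree ten. The same holds for $\{U^{-1}J_2,H\}$. Let $J$ be the truncation of $U^{-1}J_2$ at degree eight.

If $H'$ is the Taylor polynomial of $H$ of degree eight, then $\{J,H'\}\in\mathcal P_{10}+\mathcal P_{12}+\mathcal P_{14}$. All derivatives of $v$ are bounded. So the $j$-th derivatives of a bond term of $H-H'$ are at most $C(|\alpha|+|\beta|)^{10-j}$ for $j\le2$. Thus $\{J,H-H'\}$ obeys the bounds of polynomials of degrees 10 to 16, and (4) follows. ∎

**Excitation dynamics.** As in Ref. [8], a single-site excitation has $x_k=0$ for $k\ne0$, and energy $E=p_0^2/2+4(1-\cos\theta_0)$. We call $s=4(1-\cos\theta_0)/E\in[0,1]$ its potential share. Let $\langle\cdot\rangle_E$ be the microcanonical average in the well, and put $\tau=\min(N,E^{-3/2})$.

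*Theorem 1.* For every $N\ge3$, every orbit in the well with $E\le c$ satisfies, for $t\ge0$,

$$|J_2(t)-J_2(0)|\le CE^2+CE^5\min\Big\{\frac t\tau,\ \int_0^t\frac{dt'}{(1+\Pi(t'))^{5/2}}\Big\}.\tag{5}$$

For a single-site excitation with $E\le cs$,

$$J_2(t)\le\langle J_2\rangle_E-\frac{sE}{100}\qquad\text{for }0\le t\le c\,s\,E^{-4}\min(N,E^{-3/2}).\tag{6}$$

*Proof.* We have $|J-J_2|\le CE^2$ and $|\dot J|\le C|x|_{10}^{10}$. The second alternative in (5) follows from

$$|x|_{10}^{10}\le C\sum_kE_k^5\le C\Big(\sum_kE_k^2\Big)^{5/2}=CE^5(1+\Pi)^{-5/2}.$$

For the first alternative we adapt the lattice Strichartz estimates of Ref. [10] to the ring. The zeros of $\omega''=-(\cos^2q+4\cos q+1)/\omega^3$ are simple. By van der Corput's lemma, the kernel $K_t(k)$ of $e^{-it\Omega}$ on $\mathbb Z$ obeys $|K_t(k)|\le C|t|^{-1/3}$. Shifting the integration contour by $\pm i$ also gives $|K_t(k)|\le e^{C|t|-|k|}$.

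The kernel on the ring is $\sum_jK_t(k+jN)$. For $|t|\le N$, all but a bounded number of these terms add up to $O(e^{-N})$, so the bound $C|t|^{-1/3}$ persists. Interpolation with $\ell^2$ shows that $e^{-it\Omega}:\ell^{5/4}\to\ell^5$ has norm at most $C|t|^{-1/5}$.

The equation of motion is $\dot z=-i\Omega z+h$, where $h$ is at least cubic, so that

$$|h|_{5/4}\le C|z|_{15/4}^3\le C|z|_2^{2/3}|z|_5^{7/3}.$$

Let $X$ be the $L^{10}_t\ell^5$ norm of $z$ on a time interval of length $t_1\le N$. The $TT^*$ argument and the Hardy–Littlewood–Sobolev inequality, followed by Hölder's inequality in time, give

$$X\le CE^{1/2}+C\|h\|_{L_t^{10/9}\ell^{5/4}}\le CE^{1/2}+Ct_1^{2/3}E^{1/3}X^{7/3}.$$

By continuity in $t_1$, we obtain $X\le CE^{1/2}$ whenever $t_1\le c\tau$. Since $|x|_{10}\le C|z|_5$, the quantity $J$ changes by at most $CE^5$ on each such interval. Adding up intervals proves (5).

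To prove (6) we need the equilibrium value. The divergence theorem on the part of $\{H\le E\}$ in the well gives $\langle Bx\cdot\nabla H\rangle_E=\Theta\operatorname{tr}B$ for every matrix $B$, with $\Theta$ independent of $B$. Also $|\nabla H-\nabla H_2|_2\le CE^{3/2}$. Taking $B=1$ yields $N\Theta=E+O(E^2)$. Taking $B=\Omega^{-1}\oplus\Omega^{-1}$ then yields

$$\langle J_2\rangle_E=\overline{\omega^{-1}}\,E+O(E^2),$$

where the bar is the mean over the $N$ wave numbers. The excitation instead has

$$J_2(0)=\tfrac12\big(\overline\omega\,\theta_0^2+\overline{\omega^{-1}}\,p_0^2\big)=\big(\overline{\omega^{-1}}-gs\big)E+O(E^2),\qquad g=\overline{\omega^{-1}}-\overline\omega/4.$$

Using $\overline{\cos q}=0$ and $\overline{\cos^2q}=1/2$, we find

$$g=\frac12\,\overline{\Big(\frac{\cos^2q}{\omega(\omega+2)}\Big)}\ge\frac1{4(6+2\sqrt6)}>\frac1{44}.$$

Together with (5), this proves (6). ∎

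Equation (6) says that the energy is not equipartitioned among the normal modes. In long chains this lasts for a time of order at least $E^{-11/2}$, whereas Lemma 2 alone would give $E^{-4}$.

The second alternative in (5) shows that spreading protects the phonon number. While $1+\Pi\ge\eta N$, the dressed number $J$ needs a time of order at least $sE^{-4}(\eta N)^{5/2}$ to make up the deficit.

**Participation ratio.** We write $\int$ for $\int_0^{2\pi}dq/2\pi$. For a smooth, even, positive function $w(q)$, let $\langle\cdot\rangle_w$ be the centred Gaussian state of the infinite harmonic chain with mode energies $w$:

$$\langle p_kp_{k+n}\rangle_w=\int w\cos nq,\qquad\langle\theta_k\theta_{k+n}\rangle_w=c_n=\int\frac{w\cos nq}{\omega^2},\qquad\langle\theta_kp_l\rangle_w=0.$$

The quadratic part of $E_k$ is

$$e_k=\frac{p_k^2}2+u\cdot Mu,\qquad u=(\theta_{k-1},\theta_k,\theta_{k+1}),\qquad M=\frac14\begin{pmatrix}2&1&0\\1&4&1\\0&1&2\end{pmatrix}.$$

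The participation ratio per dipole in this state is $\kappa(w)=\langle e_k\rangle_w^2/\langle e_k^2\rangle_w$. Normalize $\int w=1$, and let $\Gamma=(c_{i-j})$ be the covariance of $u$. Then $\operatorname{tr}M\Gamma=2c_0+c_1=1/2$, and Wick's rule gives

$$\frac1{\kappa(w)}=\frac32+2\operatorname{tr}[(M\Gamma)^2].\tag{7}$$

Explicitly,

$$\operatorname{tr}[(M\Gamma)^2]=\tfrac14(c_0-c_2)^2+\tfrac14(3c_0+2c_1+c_2)^2-\tfrac34(c_0^2+c_0c_2-2c_1^2).$$

The three eigenvalues of $M\Gamma$ are nonnegative and add up to $1/2$. Hence $1/2\le\kappa(w)\le3/5$ for every spectrum, and the value $0.65$ cannot occur. The Gibbs state has $w=1$ and $c_n=(\sqrt3-2)^{|n|}/(2\sqrt3)$, so that

$$\kappa_{\rm th}=\frac4{31-14\sqrt3}=0.59248\ldots\tag{8}$$

The estimate of Ref. [8] assigns the weight $e^{-E_k/T}$ to a single local energy. This ignores the variables that it shares with its neighbours, and leads to $\langle E_k\rangle\approx2T$ instead of $T$. Equation (8) removes most of the discrepancy with the simulations reported there:

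| $N$ | 100 | 150 | 200 | 300 | 400 |
|---|---|---|---|---|---|
| Plateau reported in Ref. [8] | 59 | 90 | 118 | 175 | 238 |
| Estimate of Ref. [8] | 64 | 96 | 129 | 194 | 259 |
| $\kappa_{\rm th}N-1$ | 58.2 | 87.9 | 117.5 | 176.7 | 236.0 |

This agreement does not establish thermalization, because harmonic dephasing can imitate equilibrium [11]. Here it does so very accurately.

*Theorem 2.* For single-site excitations with potential share $s$, let $w_s=1-s+s\omega^2/4$. Then

$$\lim_{N\to\infty}\ \lim_{t_0\to\infty}\ \lim_{E\to0}\ \frac1{t_0}\int_0^{t_0}\frac{N\,dt}{1+\Pi(t)}=\frac1{\kappa(w_s)},\qquad\frac{32}{55}\le\kappa(w_s)\le\frac35.\tag{9}$$

In particular, $\kappa(w_s)$ is within 2% of $\kappa_{\rm th}$.

*Proof.* At $s=1$ we have $\Gamma=1/4$ times the identity, so $\kappa=32/55$. The right-hand side of (7) is convex in $s$, and $\kappa_{\rm th}>32/55$. This gives the bounds.

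As $E\to0$ at fixed $N$ and $t_0$, the rescaled field $z/\sqrt E$ converges to the harmonic solution

$$\frac1N\sum_q\zeta(q)e^{i(qk-\omega t)},\qquad\omega|\zeta|^2=w_s.$$

Then $1/(1+\Pi)$ tends to $\sum_ke_k^2$. This is $N^{-3}$ times a sum over momentum-conserving quartets, with bounded coefficients. By Lemma 1, the time average retains only the quartets with

$$q_1+q_2\equiv q_3+q_4,\qquad\Delta:=\omega(q_1)+\omega(q_2)-\omega(q_3)-\omega(q_4)=0.$$

The families $q_3=q_1$ and $q_3=q_2$, which share $N$ terms, are the Wick pairings. They contribute $1/(N\kappa(w_s))+O(N^{-2})$. It remains to show that there are only $o(N^2)$ other solutions.

The product of $\omega(q_1)\pm\omega(q_2)\pm\omega(q_3)\pm\omega(q_4)$ over all signs is a Laurent polynomial in $e^{iq_1},e^{iq_2},e^{iq_3}$. It is nonzero because none of its analytic factors vanishes identically. Laurent's theorem [12] states that the points with root-of-unity coordinates on a proper subvariety of $(\mathbb C^*)^3$ lie in finitely many translates of proper subtori. So all our solutions lie on finitely many two-dimensional tori, which do not depend on $N$.

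The grid points on such a torus, if there are any, form a translated $N\times N$ grid. If $\Delta\not\equiv0$ on the torus, its zeros form a closed null set, which contains $o(N^2)$ of these points.

Suppose instead that $\Delta\equiv0$ on the torus. There the $q_j$ are affine functions of two variables, and their gradients span the plane. Functions $\omega(q_j)$ with non-parallel gradients have no nonzero Fourier frequency in common. Each direction that occurs must therefore occur at least twice, and $\Delta$ splits into two constant pairs.

A pair with equal signs is impossible. Its value would be $\sqrt2+\sqrt6$ in modulus by comparing extremes, and $2\int\omega$ by averaging, but $2\int\omega>\sqrt2+\sqrt6$ by strict concavity of the square root. A constant pair with opposite signs vanishes, by averaging. Up to exchanging $q_3$ and $q_4$, we thus have $q_3\equiv\pm q_1$ and $q_4\equiv\pm q_2$. Momentum conservation forces both signs to be positive, so this is one of the pairing families. ∎

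For a fixed large $N$ and $s>0$, the time average in (9) therefore settles in a time independent of $E$. By Theorem 1, the thermalization time diverges at least as fast as $E^{-4}$ when $E\to0$.

**Prethermal states of long chains.** We now let the total energy grow with $N$. Fix real numbers $a,b$ with $a+b\omega>0$ throughout the band; the constants may depend on them. Put

$$Q=aJ_2+bH_2,\qquad W=aJ+bH-Q.$$

Let $\chi$ be smooth and odd, with $\chi(u)=u$ for $|u|\le\rho$, $|\chi(u)|\le\min(|u|,2\rho)$, $|\chi'|\le1$ and $|\chi''|\le C/\rho$. Applying $\chi$ to each coordinate, define

$$F(x)=Q(x)+W(\chi(x)),\qquad d\nu_N\propto e^{-F/T}dx.\tag{10}$$

The form $Q$ is uniformly positive, and the Hessian of $W\circ\chi$ has operator norm $O(\rho^2)$. We fix $\rho$ so small that $\nabla^2F\ge c$ for all $N$. When all coordinates are smaller than $\rho$, we have $F=aJ+bH$, so $\nu_N$ is a generalized Gibbs state. The cutoff only serves to define the initial ensemble. The evolution $\Phi_t$ is the exact flow of (2).

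Let $w=\omega/(a+b\omega)$ be the associated Rayleigh–Jeans spectrum. For a polynomial $A$ in finitely many sites, let $A_k(t)$ be its translate to site $k$, evaluated at $x(t)/\sqrt T$.

*Theorem 3.* Let $T\le c$, $N\ge T^{-1/2}$ and $L=\min(N,T^{-36/13})$, and draw $x(0)$ from $\nu_N$. For every $A$ of degree at most ten and all $|t|\le cT^{-4}L^{-4/9}$,

$$\mathbb E\Big|\frac1N\sum_kA_k(t)-\langle A\rangle_w\Big|\le C_A\,(T+L^{-4/9}).\tag{11}$$

For all $N\ge T^{-36/13}$, this time range is $|t|\le cT^{-36/13}$.

*Proof.* We may assume that $T$ is small in terms of $A$. Put $y=x/\sqrt T$, and write $\|\cdot\|_m$ for the $L^m(\nu_N)$ norm.

*(i) Moments.* The law of $y$ is uniformly log-concave. By the Bakry–Émery criterion [13], it satisfies a logarithmic Sobolev inequality with a constant independent of $N$ and $T$. The Aida–Stroock inequality [14] then states that, for locally Lipschitz $f$ and $m\ge2$,

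$$\|f-\mathbb Ef\|_m\le C\sqrt m\,\big\||\nabla_yf|_2\big\|_m.\tag{12}$$

Since $F$ is even, $\mathbb Ey=0$. Applying (12) to the coordinates and to the 1-Lipschitz functions $|y|_n$, $n\ge2$, gives

$$\|y_k\|_m\le C\sqrt m,\qquad\big\||y|_n\big\|_m\le C_n(N^{1/n}+\sqrt m).\tag{13}$$

Let $\Sigma=(\nabla^2Q)^{-1}$. Its rows are uniformly summable, and locally it equals the covariance of $\langle\cdot\rangle_w$ up to $O(e^{-cN})$. The derivative of $W(\chi(\sqrt Ty))/T$ in any coordinate is at most $CT$ times a summable combination of the $|y_k|^3$. Integration by parts therefore gives, for each local polynomial $f$ and each coordinate $y_i$,

$$\mathbb E[y_if]=\sum_j\Sigma_{ij}\,\mathbb E[\partial_jf]+O(T).$$

This is Wick's recursion, so $\mathbb EA_k(0)=\langle A\rangle_w+O(T)$.

*(ii) Rings with $N\le4T^{-36/13}$.* Choose $m=N^{1/9}$, so that $2\le m\le CT^{-4/13}$. From (4), (12) and (13),

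$$\|R-\mathbb ER\|_m\le C\sqrt m\,\big[T^5(\sqrt N+m^{9/2})+T^8(\sqrt N+m^{15/2})\big]\le CT^5\sqrt{mN}.$$

The derivative $\dot F=\{F,H\}$ has mean zero, because $\dot Fe^{-F/T}$ is a divergence. It satisfies $|\dot F|\le C|x|_2^2$, and it equals $aR$ unless some coordinate reaches $\rho$. By (13), the exceptional set has probability at most $CNe^{-c/T}$. Since $1/(mT)\ge cT^{-9/13}$, Cauchy–Schwarz shows that $\|\dot F-aR\|_m$ is smaller than any power of $T$. Hence

$$\|\dot F/T\|_m\le CT^4\sqrt{mN}.$$

We now use an argument from Tzvetkov's work on quasi-invariant measures [15]. For any set $B$, Liouville's theorem and Hölder's inequality give

$$\Big|\frac d{dt}\nu_N(\Phi_tB)\Big|=\Big|\int_{\Phi_tB}\frac{\dot F}T\,d\nu_N\Big|\le\|\dot F/T\|_m\,\nu_N(\Phi_tB)^{1-1/m}.$$

Integrating, and using $\sqrt{N/m}=N^{4/9}$, we get

$$\nu_N(\Phi_{-t}B)^{1/m}\le\nu_N(B)^{1/m}+C|t|T^4N^{4/9}.\tag{14}$$

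So an event of probability at most $e^{-2m}$ keeps probability at most $e^{-m}$ for $|t|\le cT^{-4}N^{-4/9}$.

Let $A_I$ be the average of $A_k$ over an interval $I$ of at least $N/3$ sites. Its gradient is at most $C_AN^{-1}(\sqrt N+|y|_{18}^9)$. Equations (12) and (13) give $\|A_I(0)-\mathbb EA_I(0)\|_m\le C_AN^{-4/9}$. Markov's inequality, step (i) and (14) then yield, in the stated time range,

$$\nu_N\big(|A_I(t)-\langle A\rangle_w|>C_A(T+N^{-4/9})\big)\le e^{-N^{1/9}}.\tag{15}$$

The forces in (2) are bounded, so $|x_k(t)|\le C(1+t^2)(1+|x_k(0)|)$. The second moment of $A_I(t)$ is therefore bounded by a power of $1/T$, and the event in (15) contributes negligibly to the expectation. Taking $I$ to be the whole ring proves (11).

*(iii) Longer rings.* Let $\Lambda$ be an interval of $\ell=\lceil T^{-36/13}\rceil$ sites. Close $\Lambda$ and its complement into two separate rings, and write

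$$F_N=F_\ell+F_{N-\ell}+D.$$

Only terms that reach across a cut contribute to $D$. Exponential decay of the coefficients and boundedness of $\chi$ give $|D|\le\sum_kd_k|x_k|^2$, with deterministic $d_k\ge0$ and $\sum_kd_k\le C$. By (13), under both $\nu_N$ and $\nu'=\nu_\ell\otimes\nu_{N-\ell}$, the event $|D|>\lambda T$ has probability at most $Ce^{-c\lambda}$.

Jensen's inequality, applied to the normalization, gives $d\nu_N/d\nu'\le Ce^{-D/T}$. Thus every event $B$ determined by the initial data in $\Lambda$ satisfies

$$\nu_N(B)\le Ce^\lambda\nu_\ell(B)+Ce^{-c\lambda}.$$

Let $I$ be the central third of $\Lambda$, and let $B$ be the event (15) for the dynamics of the short ring. Choosing $\lambda=\ell^{1/9}/2$ gives $\nu_N(B)\le Ce^{-c\ell^{1/9}}$.

It remains to compare the two dynamics, with the same initial data in $\Lambda$, by the usual light-cone iteration [16]. Let $u_d(t)$ be the largest difference between their angles at sites of $\Lambda$ at distance at least $d$ from its ends. Each force is at most 4 in modulus and is 8-Lipschitz in the maximum norm. For $t\ge0$,

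$$u_0(t)\le4t^2,\qquad u_d(t)\le8\int_0^t(t-t')u_{d-1}(t')\,dt',$$

and so $u_d(t)\le8^{d+1}t^{2d+2}/(2d+2)!$. Negative times are treated in the same way.

For $|t|\le c\ell$ and $d\ge\ell/5$, the angles and momenta of the two solutions therefore differ by at most $e^{-\ell}$. This covers the required times, because the exponent $36/13$ was chosen to make $T^{-4}L^{-4/9}=L$. With the moment bound from step (ii), we conclude that on the long ring

$$\mathbb E|A_I(t)-\langle A\rangle_w|\le C_A(T+\ell^{-4/9}).$$

The average over the whole ring is the mean of the translates of $A_I$. Translation invariance now proves (11). ∎

These states are far from thermal whenever $a\neq0$. A direct test is the momentum correlation, also used in Ref. [17]. In every canonical or microcanonical ensemble, $\langle p_kp_{k+1}\rangle=0$. Theorem 3 gives instead, in probability as $T\to0$ and at any time in its range,

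$$\frac1{NT}\sum_kp_k(t)p_{k+1}(t)\to\int\frac{\omega\cos q}{a+b\omega}\ne0.$$

The integral has the sign of $a$, because $\omega/(a+b\omega)$ is strictly monotone in $\cos q$.

The participation ratio nevertheless sits on a plateau. Indeed, $E_k/T$ and $E_k^2/T^2$ differ from their harmonic parts by at most $CT$ times local polynomials in $y$ of degrees four and six. Hence $(1+\Pi(t))/N\to\kappa(w)$ in probability. If $NT$ is held fixed, which is the scaling of Ref. [8], these states last for a time of order at least $N^{32/9}$.

**Conclusions.** At low energy, the saturation of the participation ratio of the dipole chain is explained by dephasing and does not imply thermalization. The thermal plateau is given by (8), and single-site excitations reproduce it within 2% in the harmonic regime. Equilibrium also requires the right number of phonons, and this number can change resonantly only through processes involving at least ten waves. We have turned this obstruction into lower bounds on the thermalization time, both for individual excitations and for nonequilibrium states in the thermodynamic limit.

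These results have limits. We have not evaluated the smallness constants, so we do not claim that the theorems cover the particular energies simulated in Ref. [8]. A pure kick, $s=0$, has equal mode energies from the start, and (6) says nothing about it. We also do not prove that a single-site excitation approaches one of the states (10), although kinetic theory suggests that it does.

The exponents are probably not optimal. The non-rigorous golden-rule theory of Ref. [6], combined with Lemma 1, predicts a lifetime of order $T^{-8}$. Proving this would require control of the decay of the time correlations of $R$.
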